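\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\av}[1]{\langle #1\rangle}
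\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Non-existence of stochastic flows for the NLS]{Non-existence of stochastic flows for the nonlinear Schr\"odinger equation via parametric resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all smooth noise coefficients for which the stochastic NLS on $\T^d$ generates a continuous local flow on $H^s$, $s>\frac d2$. They are the affine coefficients which can be removed by rescaling. For every other coefficient there is no flow on any $H^s$ with $s\ge0$, even if a single Brownian motion drives the equation. Nonlinear conservative noise also rules out a flow on general compact manifolds, in particular in the energy space on surfaces. The proof combines Girsanov's theorem with a resonance at high frequencies.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the dependence on the initial value for the It\^o equation
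\begin{equation}\label{SNLS}
\left\{
\begin{aligned}
\df u&=\big(\im\Delta u+F(x,u)\big)\df t+\sum_{j=1}^\infty G_j(x,u)\df\beta_j,\\
u(0)&=v,
\end{aligned}\right.
\end{equation}
on a compact $d$-dimensional Riemannian manifold $M$. Here $F,G_j:M\times\C\to\C$ are smooth in the real sense and the $\beta_j$ are independent real Brownian motions. Since $F$ is arbitrary, Stratonovich equations are included. The main example is the mass-conserving equation
\begin{equation}\label{conservative}
\df u=\big(\im\Delta u-\im f(|u|^2)u\big)\df t-\im\sum_{j=1}^\infty V_j\,g(|u|^2)u\circ\df\beta_j
\end{equation}
with smooth real functions $f,g,V_j$. For constant $g$ it describes a random potential, and for $g(r)=r$ a fluctuating Kerr coefficient.

For each smooth $v$, equation \eqref{SNLS} has a unique maximal solution $u(\cdot\,;v)$ with lifetime $\tau(v)$. It is defined outside a null set which depends on $v$. The \emph{flow problem} asks whether these solutions can be chosen so that $v\mapsto u(t;v)$ is continuous for almost every path of the noise. Without such a choice there is no continuous random dynamical system, and no pathwise well-posedness theory with continuous dependence on the data. In finite dimensions the answer is positive by Kolmogorov's continuity theorem. In infinite dimensions it may be negative, as Skorokhod's linear example shows, see \cite[Section 9.1.2]{DZ} and \cite{GP}. For stochastic PDEs with nonlinear multiplicative noise the question is long-standing. We refer to Esquivel and Weber \cite{EW} for its history and for a recent positive answer for the Allen--Cahn equation.

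Let us describe what is known for dispersive equations. The It\^o theory of the NLS with linear noise goes back to de Bouard and Debussche \cite{dBD}. Brze\'zniak and Millet \cite{BM} introduced stochastic Strichartz estimates and solved a class of equations \eqref{conservative} with nonlinear noise globally in $H^1$ on compact surfaces. Recent results on nonlinear noise are due to Sauerbrey and van Winden \cite{SvW} in the energy space and to Fukuizumi, Killip and Vi\c{s}an \cite{FKV} at the mass-critical level. In this theory the initial value is fixed before the null set is chosen.

There are two pathwise approaches. Barbu, R\"ockner and Zhang \cite{BRZ} remove linear noise on $\R^d$ by a rescaling $u=e^{\Theta}y$ and obtain pathwise continuous dependence. This transformation is not available for nonlinear noise. Chapouto, Li and Oh \cite{CLO} use controlled rough paths and random tensor estimates to prove pathwise well-posedness for wave equations on $\T^d$ with linear multiplicative noise. The wave propagator gains one derivative, whereas the Schr\"odinger group gains none. For a modulated KdV equation with white-in-time noise, Chapouto, Gubinelli, Li, Li and Oh \cite{CGLLO} find a slight loss of regularity in the stochastic convolution, and they regularize the noise term to close the argument.

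This leaves two questions.
\begin{itemize}
\item Does \eqref{conservative} generate a flow on a Sobolev space if $g$ is not constant?
\item For which coefficients $G_j$ can \eqref{SNLS} be solved pathwise without loss of regularity?
\end{itemize}
We answer the first question in the negative, and we give a complete answer to the second one on $\T^d=(\R/2\pi\Z)^d$ for $s>\frac d2$. To our knowledge, neither was known.

We call $u_0\in C^\infty(M)$ \emph{unstable in $H^s$} if there is a deterministic sequence $(v_n)\subset C^\infty(M)$ with $v_n\to u_0$ in $H^s$ such that almost surely, for all $t\in(0,\tau(u_0))$,
\begin{equation}\label{unstable}
\limsup_{n\to\infty}\ \one_{\{t<\tau(v_n)\}}\,\norm{u(t;v_n)-u(t;u_0)}_{H^s}\quad
\begin{cases}=\infty,& s>0,\\ >0,& s=0.\end{cases}
\end{equation}
For $s>0$ this is almost sure norm inflation. Because of the indicator, it is not caused by blow-up. We put $s_2:=\frac58$ and $s_d:=\frac{d-1}2$ for $d\ge3$. Local flows are defined in Definition \ref{DefFlow}.

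\begin{Theorem}\label{main}
Let Assumption \ref{Ass} hold and let $u_0\in C^\infty(M)$.
\begin{enumerate}
\item[a)] Let $M=\T^d$, $d\ge1$. Suppose that, for some $j$, the function $\partial_{\bar z}G_j(\cdot,u_0)$ does not vanish identically or $\Real\partial_zG_j(\cdot,u_0)$ is not constant. Then $u_0$ is unstable in $H^s$ for every $s\ge0$.
\item[b)] Let $M$ be arbitrary, $d\ge2$. Suppose that $\int_M\partial_{\bar z}G_j(x,u_0(x))\df x\neq0$ for some $j$. Then $u_0$ is unstable in $H^s$ for every $s>s_d$.
\item[c)] Let $M=\T^d$. If \eqref{SNLS} generates a local flow on $H^s$ for some $s\ge0$, then
\begin{equation}\label{affine}
G_j(x,z)=\big(c_j+\im V_j(x)\big)z+\varphi_j(x),\qquad j\in\N,
\end{equation}
with $c_j\in\R$, real functions $V_j$ and complex functions $\varphi_j$. Conversely, \eqref{affine} implies that \eqref{SNLS} generates a local flow on $H^s$ for every $s>\frac d2$.
\end{enumerate}
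\end{Theorem}

\begin{Cor}\label{CorCons}
Assume that $g$ is not constant on $[0,\infty)$ and that some $V_j$ does not vanish identically. Then \eqref{conservative} generates no local flow on $H^s(\T^d)$ for $s\ge0$, and none on $H^s(M)$ for $d\ge2$ and $s>s_d$. In particular, there is no flow in the energy space $H^1$ on any compact surface.
\end{Cor}

The drift $F$ plays no role, and one Brownian motion suffices. Part c) also shows that the pathwise theory of \cite{BRZ} has no periodic analogue for linear noise whose coefficient has a non-constant real part. A further consequence is that approximation schemes diverge for generic data, see Corollary \ref{CorBaire}.

We now outline the argument. The noise couples the high frequencies of a perturbation through integrals like $\int e^{2\im N^2t}\df\beta_1(t)$, which become independent for widely separated $N$. Mohammed \cite{Moh} used a similar effect to show that certain linear delay equations have no continuous flow. We do not compute the law of these couplings. Instead we add a drift like $k_n(t)=2K\cos(2N_n^2t)$ to $\dot\beta_1$ for a short time. Its Cameron--Martin norm is bounded in $n$, and under the Girsanov measures $\Q_n$ the probability of every \emph{fixed} event converges to its original value. On the other hand, under $\Q_n$ the perturbation of frequency $N_n$ is amplified with high probability by parametric resonance. Hence the fixed event that \emph{some} perturbation is amplified has high probability for the original measure.

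Section 2 contains the setting and the auxiliary estimates. In Section 3 we construct the resonant drifts, which is a deterministic problem. Parts a) and b) of Theorem \ref{main} are proved in Section 4, and part c) and the corollaries in Section 5.

\section{Setting and auxiliary estimates}

\begin{Assumption}\label{Ass}
\leavevmode
\begin{itemize}
\item[i)] $M$ is a smooth compact connected Riemannian manifold without boundary. Volume measures are normalized to have mass one. We write $U(t)=e^{\im t\Delta}$ and $\norm{f}_{H^s}=\norm{(1-\Delta)^{s/2}f}_{L^2}$.
\item[ii)] The $\beta_j$ are independent Brownian motions with respect to a filtration on $(\Omega,\mathcal F,\Prob)$ which satisfies the usual conditions.
\item[iii)] $F,G_j\in C^\infty(M\times\C;\C)$ and $\sum_j\norm{G_j}^2_{C^m(M\times\{|z|\le R\})}<\infty$ for all $m,R\in\N$.
\end{itemize}
\end{Assumption}

We write $F(u)=F(\cdot,u(\cdot))$ and $F'(u)h=\partial_zF(u)h+\partial_{\bar z}F(u)\bar h$, and likewise for $G_j$. Function spaces are regarded as real Hilbert spaces. For integers $m>\frac d2$, the maps $F:H^m\to H^m$ and $(G_j)_j:H^m\to\ell^2(H^m)$ are of class $C^2$ with derivatives bounded on bounded sets, and Moser's inequality gives
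\begin{equation}\label{Moser}
\norm{F(u)}_{H^m}+\Big(\sum_j\norm{G_j(u)}_{H^m}^2\Big)^{1/2}\le C(\norm{u}_{L^\infty})\big(1+\norm{u}_{H^m}\big),
\end{equation}
see \cite[Chapter 13]{Tay}.

\begin{Lemma}\label{Gronwall}
Let $\mathcal V(t)$ be a $C_0$-group of isometries on a separable Hilbert space, $\sigma\le T$ a stopping time, and $y$ a continuous adapted process with
\[
y(t)=\Xi(t)+\int_0^t\mathcal V(t-r)f(r)\df r+\sum_j\int_0^t\mathcal V(t-r)g_j(r)\df\beta_j(r),\qquad t\le\sigma.
\]
Put $\norm{g}=(\sum_j\norm{g_j}^2)^{1/2}$.
\begin{enumerate}
\item[a)] Assume $\norm{\Xi}\le\zeta_0$, $\norm{f}\le\ell\norm{y}+\zeta_1$ and $\norm{g}\le L\norm{y}+\zeta_2$, where $\zeta_0$ is a constant and $\ell\ge0$ is a deterministic function with $\int_0^T\ell\le L$. Then
\[
\E\sup_{t\le\sigma}\norm{y(t)}^2\le C(L,T)\Big(\zeta_0^2+\E\Big(\int_0^\sigma\zeta_1\df t\Big)^2+\E\int_0^\sigma\zeta_2^2\df t\Big).
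\]
\item[b)] For $\eta>0$ there is $\Lambda=\Lambda(\eta,L,T)\ge1$ with the following property. If $t_0\ge0$, $\Xi(t)=\mathcal V(t)y(0)$ and $\norm f+\norm g\le L\norm y$ on $(t_0,\sigma]$, then with probability at least $1-\eta$
\[
\Lambda^{-1}\norm{y(t_0)}\le\norm{y(t)}\le\Lambda\norm{y(t_0)}\qquad\text{for all }t\in[t_0,\sigma].
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
After applying $\mathcal V(-t)$ we may assume $\mathcal V\equiv I$. For a), let $\phi(t)=\E\sup_{r\le t\wedge\sigma}\norm{y(r)}^2$, which we may assume finite by localization. The inequalities of Cauchy--Schwarz and Doob bound $\phi(t)$ by a multiple of the bracket in the assertion plus $C\int_0^t(L\ell+L^2)\phi$. Now use Gronwall's lemma.

For b), apply It\^o's formula to $\log(\norm{y}^2+\alpha)$, $\alpha>0$. After time $t_0$, its drift and the density of its quadratic variation are bounded by $C(L)$, uniformly in $\alpha$. So the supremum of its absolute increments on $[t_0,\sigma]$ has expectation at most $C(L,T)$. Let $\alpha\to0$ and use the lemma of Fatou and Markov's inequality.
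\end{proof}

We recall the local theory. For $m>\frac d2$ and $v\in H^m$, a truncation and a fixed point argument give a unique maximal mild solution in $H^m$. See \cite[Chapter 7]{DZ} for Lipschitz coefficients and \cite[Section 3]{Hor} for the removal of a truncation by stopping times. By \eqref{Moser} and Lemma \ref{Gronwall} a), the $H^m$-norm stays finite as long as the $L^\infty$-norm does. Thus for $v\in C^\infty(M)$ the lifetime $\tau(v)>0$ does not depend on $m$, the solution $u(\cdot\,;v)$ is continuous on $[0,\tau(v))$ in every $H^m$, and it is unbounded in $L^\infty$ if $\tau(v)<\infty$. Lemma \ref{Gronwall} a) in $L^2$ also shows the following: if an adapted process with paths in $C([0,\sigma];C(M))$ is a mild solution in $L^2$ with initial value $v$, then $\sigma<\tau(v)$ and the process equals $u(\cdot\,;v)$.

\begin{Definition}\label{DefFlow}
Equation \eqref{SNLS} \emph{generates a local flow on $H^s$} if for almost every $\omega$ there are a relatively open set $\mathcal O(\omega)\subset[0,\infty)\times H^s$ containing $\{0\}\times H^s$ and a continuous map $\Phi(\omega):\mathcal O(\omega)\to H^s$ with the following property. For each $v\in C^\infty(M)$, almost surely, $\Phi(t,v)=u(t;v)$ whenever $(t,v)\in\mathcal O$ and $t<\tau(v)$.
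\end{Definition}

We require neither measurability nor the cocycle property, which makes the negative results stronger.

Next we introduce the change of measure. A sequence $(k_n)$ of deterministic real functions is called \emph{admissible on $[0,t_0]$} if the $k_n$ vanish outside $[0,t_0]$ and converge weakly to $0$ in $L^2(0,\infty)$. We set
\[
\df\Q_n=\mathcal E(k_n)\df\Prob,\qquad \mathcal E(k):=\exp\Big(\int_0^\infty k\df\beta_1-\frac12\int_0^\infty k^2\df t\Big).
\]
By Girsanov's theorem, $\beta_1-\int_0^\cdot k_n\df t,\beta_2,\beta_3,\dots$ are independent Brownian motions under $\Q_n$. With respect to them, equation \eqref{SNLS} has the additional drift $k_n(t)G_1(u)$.

\begin{Lemma}\label{Girsanov}
Let $(k_n)$ be admissible. Then, for every event $E$,
\[
\Q_n(E)\le C\,\Prob(E)^{1/2}\qquad\text{and}\qquad\lim_{n\to\infty}\Q_n(E)=\Prob(E),
\]
with $C$ independent of $n$ and $E$. In particular, $\Prob(\bigcup_nE_n)\ge\limsup_n\Q_n(E_n)$ for all events $E_n$.
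\end{Lemma}

\begin{proof}
We have $\E[\mathcal E(k)\mathcal E(k')]=\exp(\int kk'\df t)$. So $(\mathcal E(k_n))$ is bounded in $L^2(\Omega)$, which gives the first claim, and $\E[\mathcal E(k_n)\mathcal E(k)]\to1=\E[\mathcal E(k)]$ for each $k\in L^2(0,\infty)$. The $\mathcal E(k)$ span a dense subspace of the $\sigma(\beta_1)$-measurable elements of $L^2(\Omega)$. Therefore $\mathcal E(k_n)\rightharpoonup1$ in $L^2(\Omega)$.
\end{proof}

For general manifolds we need two classical spectral results.

\begin{Prop}\label{spectral}
Let $d\ge2$.
\begin{enumerate}
\item[a)] \textup{(Sogge \cite{Sog})} For $p\in\{4,\infty\}$ and $l\ge0$ we have
\[
\norm{\one_{[l,l+1)}(\sqrt{-\Delta})f}_{L^p}\le C(1+l)^{\nu(p)}\norm f_{L^2},
\]
where $\nu(\infty)=\frac{d-1}2$, $\nu(4)=\frac18$ for $d=2$ and $\nu(4)=\frac{d-2}4$ for $d\ge3$.
\item[b)] \textup{(Local Weyl law \cite{Hoe})} Let $(\phi_l)$ be an orthonormal basis of real eigenfunctions of $-\Delta$ and $b\in C(M)$. The average of $\int b\phi_l^2\df x$ over all $\phi_l$ with eigenvalue at most $\lambda$ converges to $\int b\df x$ as $\lambda\to\infty$.
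\end{enumerate}
\end{Prop}

Note that $s_d=\nu(4)+\frac d4\ge\nu(\infty)$. Concentration at the frequency $N\ge1$ will be measured by
\[
|f|_{m,N}:=\norm{(1+P_N^2)^{m/2}f}_{L^2},\qquad P_N:=N^{-1}(\Delta+N^2),\qquad m\in\N_0.
\]
These Hilbert norms are invariant under $U(t)$ and under complex conjugation.

\begin{Lemma}\label{norms}
With constants independent of $N$, we have
\begin{enumerate}
\item[a)] $\norm f_{H^m}\le CN^m|f|_{m,N}$ and $\norm{\one_{[0,N/2)}(\sqrt{-\Delta})f}_{L^2}\le2N^{-1}|f|_{1,N}$,
\item[b)] $|af|_{m,N}\le C\norm a_{C^{2m}}|f|_{m,N}$,
\item[c)] $\norm f_{L^p}\le CN^{\nu(p)}|f|_{m,N}$ for $d\ge2$, $m\ge d+1$ and $p\in\{4,\infty\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On the eigenspace $\sqrt{-\Delta}=\mu$ we have $|P_N|\ge|\mu-N|$. This gives a). Together with Proposition \ref{spectral} a) it also gives c), because $\sum_{l\ge0}(1+l)^{\nu(p)}(1+|l-N|)^{-m}\le CN^{\nu(p)}$. For b), write
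\[
P_N^m(af)=\sum_{i=0}^m\binom mi N^{-i}(\operatorname{ad}_\Delta^ia)P_N^{m-i}f.
\]
The iterated commutator $\operatorname{ad}^i_\Delta a$ is a differential operator of order at most $i$ whose coefficients involve at most $2i$ derivatives of $a$. By a), each term is bounded in $L^2$ by $C\norm a_{C^{2m}}|f|_{m,N}$.
\end{proof}

\section{Parametric resonance}

In this section and the next, $u_0$ satisfies the hypothesis of part a) or part b) of Theorem \ref{main}. We speak of \emph{case a)} and \emph{case b)}, and we may assume $j=1$. We set
\[
a:=\partial_zG_1(u_0),\qquad b:=\partial_{\bar z}G_1(u_0),\qquad By:=G_1'(u_0)y=ay+b\bar y,
\]
and fix an integer $m\ge d+1$.

We begin with case a). As in the profile method of geometric optics, we treat the fast phase as an additional variable $\theta$. Let $Y:=H^m(\T^{d+1})$, with variables $(x,\theta)$ and Fourier basis $E_{\xi,l}=e^{\im(\xi\cdot x+l\theta)}$. Functions of $x$ are regarded as elements of $Y$. We define
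\begin{gather*}
\kappa_n:=(n,n^2,\dots,n^d),\qquad N_n:=|\kappa_n|,\qquad T_nW(x):=W(x,\kappa_n\cdot x),\\
\Delta_n:=(\nabla_x+\kappa_n\partial_\theta)^2,\qquad U_n(t):=e^{\im t\Delta_n}.
\end{gather*}
The operators $T_n:Y\to C(\T^d)$ are uniformly bounded, they commute with $F$ and $G_j$, and $T_nU_n(t)=U(t)T_n$. For $p=(\alpha,\vartheta)\in\T^d\times\T$ define the isometry $S(p)$ of $Y$ by
\[
S(p)E_{\xi,l}:=e^{-\im(l\xi\cdot\alpha+l^2\vartheta)}E_{\xi,l}.
\]
It fixes the functions of $x$, and
\begin{equation}\label{factor}
U_n(t)=e^{\im t\Delta_x}S(p_n(t)),\qquad p_n(t):=(2t\kappa_n,tN_n^2).
\end{equation}
For every $W\in Y$ we have
\begin{equation}\label{trace}
\norm{T_nS(p)W}_{L^2(\T^d)}\to\norm W_{L^2(\T^{d+1})}\qquad\text{as $n\to\infty$, uniformly in }p.
\end{equation}
Indeed, for a trigonometric polynomial the frequencies $\xi+l\kappa_n$ are distinct for large $n$, so that equality holds. The general case follows by density.

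Let $\chi$ be a real trigonometric polynomial on $\T^{d+1}$ with mean zero and $|\chi|\le2$. For a continuous map $\mathcal G:Y\to Y$ we put
\[
\av{\mathcal G}(W):=\int_{\T^{d+1}}\chi(p)\,S(p)^{-1}\mathcal G(S(p)W)\df p.
\]

\begin{Lemma}\label{averaging}
Let $Z\in C^1([0,A];Y)$ solve $Z'=\av{\mathcal G}(Z)$. For $t_0>0$ set $K:=A/t_0$ and
\[
k_n(t):=K\chi(p_n(t))\one_{[0,t_0]}(t),\qquad z_n(t):=S(p_n(t))Z(Kt).
\]
Then $(k_n)$ is admissible on $[0,t_0]$ and $\int|k_n|\df t\le2A$. Moreover, the residual
\[
\mathcal R_n(t):=z_n(t)-U_n(t)Z(0)-\int_0^tU_n(t-r)k_n(r)\mathcal G(z_n(r))\df r
\]
satisfies $\lim_{t_0\to0}\limsup_{n\to\infty}\sup_{t\le t_0}\norm{\mathcal R_n(t)}_Y=0$.
\end{Lemma}

\begin{proof}
For $(\xi,l)\in\Z^{d+1}\setminus\{0\}$ we have $|2\kappa_n\cdot\xi+lN_n^2|\to\infty$. Approximation by trigonometric polynomials in $p$ and the Riemann--Lebesgue lemma therefore give
\begin{equation}\label{equi}
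\int_0^tI(p_n(r),r)\df r\to\int_0^t\int_{\T^{d+1}}I(p,r)\df p\df r,\qquad\text{uniformly in }t\le t_0,
\end{equation}
for every continuous function $I$ with values in a Banach space. In particular, $(k_n)$ is admissible. Now take $I(p,r):=K\chi(p)S(p)^{-1}\mathcal G(S(p)Z(Kr))$. By \eqref{factor},
\[
U_n(-t)\mathcal R_n(t)=e^{-\im t\Delta_x}Z(Kt)-Z(0)-\int_0^te^{-\im r\Delta_x}I(p_n(r),r)\df r.
\]
The values of $Z$ and of $I/K$ lie in a compact subset of $Y$ which does not depend on $t_0$. So deleting the two exponentials causes an error which tends to $0$ with $t_0$, uniformly in $n$ and $t$. The remaining expression tends to $0$ as $n\to\infty$ by \eqref{equi} and the equation for $Z$.
\end{proof}

\begin{Lemma}\label{instability}
In case a) there are $\chi$ as above, $\mu>0$ and a smooth nonzero function $\psi=\psi_+(x)e^{\im\theta}+\psi_-(x)e^{-\im\theta}$ such that the following holds.
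\begin{enumerate}
\item[a)] For $r\ge0$ we have
\[
\norm{e^{r\av B}}_{\mathcal L(Y)}\le Ce^{5\mu r/4},\qquad\norm{e^{-r\av B}\psi}_Y\le Ce^{-3\mu r/4},\qquad\norm{e^{r\av B}\psi}_{L^2}\ge e^{3\mu r/4}\norm\psi_{L^2}.
\]
\item[b)] For each $\gamma>0$ the equation $Z'=\av{G_1}(Z)$ has a solution $Z:(-\infty,0]\to Y$ with $Z(0)\ne u_0$, $\sup_r\norm{Z(r)-u_0}_Y\le\gamma$ and $Z(r)\to u_0$ as $r\to-\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{ad a):} For $c\in\C$ we compute
\[
S(p)^{-1}BS(p)(cE_{\xi,l})=\sum_{\xi'\in\Z^d}\Big[c\,\hat a(\xi')e^{\im l\xi'\cdot\alpha}E_{\xi+\xi',l}+\bar c\,\hat b(\xi')e^{\im(l(2\xi-\xi')\cdot\alpha+2l^2\vartheta)}E_{\xi'-\xi,-l}\Big].
\]
Suppose first that $b\not\equiv0$. Choose $q\in\Z^d$ which maximizes $|\hat b(q)|$, and set $\mu:=|\hat b(q)|$ and $\chi:=2\cos(2\vartheta-q\cdot\alpha)$. Then $\av B(cE_{\xi,l})=0$ for $|l|\neq1$, and
\[
\av B(cE_{\xi,l})=\bar c\,\hat b(2\xi+lq)E_{\xi+lq,-l},\qquad l=\pm1.
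\]
Thus $\av B$ splits into the blocks spanned by $E_{\xi,1}$ and $E_{\xi+q,-1}$. Each block has $L^2$-norm at most $\mu$, and the Sobolev weights of its two modes are comparable, uniformly in $\xi$. Hence $\norm{e^{r\av B}}_{\mathcal L(Y)}\le Ce^{\mu r}$. If $c^2=\hat b(q)/\mu$, then $\psi:=c(E_{0,1}+E_{q,-1})$ satisfies $\av B\psi=\mu\psi$, and the claim follows.

Now suppose that $b\equiv0$, so that $\Real a$ is not constant. Choose $q\ne0$ which maximizes $|\widehat{\Real a}(q)|$ over $\Z^d\setminus\{0\}$, and set $\mu:=2|\widehat{\Real a}(q)|$ and $\chi:=2\cos(q\cdot\alpha)$. Put $a_\xi(x):=\hat a(\xi)e^{\im\xi\cdot x}+\hat a(-\xi)e^{-\im\xi\cdot x}$. On functions of the form $f(x)e^{\im l\theta}$, the operator $\av B$ is multiplication by $a_{q/l}$ if $l\ne0$ and $q/l\in\Z^d$, and it is zero otherwise. Since $\max_x|\Real a_\xi|=2|\widehat{\Real a}(\xi)|\le\mu$ for $\xi\neq0$, we get $\norm{e^{r\av B}}_{\mathcal L(Y)}\le C(1+r)^me^{\mu r}$. Finally, take $\psi_-=0$ and a smooth $\psi_+\neq0$ supported in the nonempty open set $\{\Real a_q>4\mu/5\}$. Then $e^{\pm r\av B}\psi=e^{\pm ra_q}\psi$ has the required bounds.

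\emph{ad b):} We use the Lyapunov--Perron method. Since $S(p)$ fixes $u_0$ and $G_1(u_0)$, and $\chi$ has mean zero, we have $\av{G_1}(u_0+X)=\av BX+\mathcal N(X)$ with $\mathcal N(0)=0$ and
\[
\norm{\mathcal N(X)-\mathcal N(\tilde X)}_Y\le C(\norm X_Y+\norm{\tilde X}_Y)\norm{X-\tilde X}_Y
\]
on the unit ball. Consider
\[
X(r)=\eps e^{r\av B}\psi+\int_{-\infty}^re^{(r-r')\av B}\mathcal N(X(r'))\df r',\qquad r\le0,
\]
with the norm $\sup_{r\le0}e^{-3\mu r/4}\norm{X(r)}_Y$. By a) and $2\cdot\frac34>\frac54$, the right-hand side is a contraction of a ball of radius $C\eps$ if $\eps>0$ is small. Its fixed point satisfies $X(0)=\eps\psi+O(\eps^2)\neq0$. Take $Z=u_0+X$.
\end{proof}

The main result of this section covers both cases.

\begin{Prop}\label{resonance}
There are $N_n\to\infty$ and $e_n\in C^\infty(M)$ with $\sup_n|e_n|_{m,N_n}<\infty$ and the following property. For each $\Gamma>0$ there is $A>0$ such that, for all sufficiently small $t_0>0$, there is an admissible sequence $(k_n)$ on $[0,t_0]$ with $\int|k_n|\df t\le2A$ for which the solutions of
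\begin{equation}\label{control}
y_n'=\im\Delta y_n+k_n(t)By_n,\qquad y_n(0)=e_n,
\end{equation}
satisfy $\limsup_n\norm{y_n(t_0)}_{L^2}\ge\Gamma$. In case a) we can take $e_n=T_n\psi$.
\end{Prop}

\begin{proof}
Constants $C_A$ may depend on $A$, but not on $t_0$, $n$ or the other parameters chosen below.

\emph{Case a).} The bound for $e_n=\psi_+e^{\im\kappa_n\cdot x}+\psi_-e^{-\im\kappa_n\cdot x}$ follows from Lemma \ref{norms} b). Choose $A$ with $\norm{e^{A\av B}\psi}_{L^2}\ge\Gamma+1$ and apply Lemma \ref{averaging} to $\mathcal G=B$ and $Z(r)=e^{r\av B}\psi$. Gronwall's lemma gives $\norm{y_n(t_0)-T_nz_n(t_0)}_{L^2}\le C_A\sup_t\norm{\mathcal R_n(t)}_Y$. We conclude by \eqref{trace}.

\emph{Case b), Step 1.} Let $\mu:=\frac12|\int b\df x|$. By Proposition \ref{spectral} b), there are normalized real eigenfunctions $\phi$ with arbitrarily large eigenvalues and $|\int b\phi^2\df x|\ge\mu$. After multiplication by constants of modulus one, we obtain $e_n$ with
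\[
-\Delta e_n=\lambda_ne_n,\qquad\lambda_n=N_n^2\to\infty,\qquad\norm{e_n}_{L^2}=1,\qquad\int b\,\bar e_n^2\df x\ge\mu.
\]
Choose $A$ with $e^{\mu A}\ge\Gamma+1$, and set $K:=A/t_0$ and $k_n(t):=2K\cos(2\lambda_nt)\one_{[0,t_0]}(t)$. This sequence is admissible. With $D_n:=\Delta+\lambda_n$ and $\mathcal Cw:=b\bar w$, the function $w_n:=e^{\im\lambda_nt}y_n$ solves
\begin{equation}\label{rotating}
w_n'=\im D_nw_n+K\mathcal Cw_n+Ke^{4\im\lambda_nt}\mathcal Cw_n+k_naw_n.
\end{equation}
The operator $\mathcal C$ is symmetric on the real Hilbert space $L^2$. For $R\ge1$ we define
\[
\Pi_{n,R}:=\one_{[-R,R]}(D_n),\qquad Z_{n,R}(r):=\exp\big(r\,\Pi_{n,R}\mathcal C\Pi_{n,R}\big)e_n.
\]
The spectral theorem and Jensen's inequality yield
\begin{equation}\label{Jensen}
\norm{Z_{n,R}(A)}_{L^2}\ge\Real(Z_{n,R}(A),e_n)_{L^2}\ge\exp\big(A\Real(\mathcal Ce_n,e_n)_{L^2}\big)\ge\Gamma+1.
\end{equation}

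\emph{Step 2.} We claim that for every $\gamma>0$ there is $R$ such that, for each $R'>R$, the inequality
\begin{equation}\label{window}
\sup_{0\le r\le A}\norm{(\Pi_{n,R'}-\Pi_{n,R})\mathcal CZ_{n,R}(r)}_{L^2}\le\gamma
\end{equation}
holds for infinitely many $n$. Fix a free ultrafilter $\mathcal U$ on $\N$. Let $\mathcal H$ be the real Hilbert space obtained from the bounded sequences in $L^2$ with the form $\lim_{\mathcal U}\Real(f_n,g_n)_{L^2}$ by factoring out null vectors and completing. Bounded sequences of operators act on $\mathcal H$ termwise. The orthogonal projections $\Pi_R:=(\Pi_{n,R})_n$ increase with $R$, so they converge strongly to a projection $\Pi$. Hence $\Pi_R\mathcal C\Pi_R\to\Pi\mathcal C\Pi$ strongly, with bounded norms. By the exponential series, $Z_R(r):=(Z_{n,R}(r))_n$ converges in $\mathcal H$ as $R\to\infty$, uniformly on $[0,A]$, to a continuous curve. The image of this curve is compact, and therefore
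\[
\sup_{R'>R}\,\sup_{r\le A}\norm{(\Pi_{R'}-\Pi_R)\mathcal CZ_R(r)}_{\mathcal H}\le\sup_{r\le A}\norm{(\Pi-\Pi_R)\mathcal CZ_R(r)}_{\mathcal H}\to0,\qquad R\to\infty.
\]
Choose $R$ such that the middle term is at most $\gamma/2$. The curves $Z_{n,R}$ are Lipschitz uniformly in $n$, so the supremum over $r$ commutes with $\lim_{\mathcal U}$. Thus \eqref{window} holds for all $n$ in a set belonging to $\mathcal U$, and such a set is infinite.

\emph{Step 3.} Fix $\gamma$ and $R$ as in Step 2. Let $t_0\le\gamma/R$, and then choose $R'>R$ with $K/R'\le\gamma$. We insert $z(t):=Z_{n,R}(Kt)$ into \eqref{rotating}. Since $z=\Pi_{n,R}z$, the right-hand side of \eqref{rotating} minus $z'$ equals
\[
\im D_nz+K(\Pi_{n,R'}-\Pi_{n,R})\mathcal Cz+K(I-\Pi_{n,R'})\mathcal Cz+\big(Ke^{4\im\lambda_nt}\mathcal Cz+k_naz\big)=:f_1+f_2+f_3+f_4.
\]
We estimate $J_i:=\sup_{t\le t_0}\norm{\int_0^te^{-\im rD_n}f_i(r)\df r}_{L^2}$, using $\norm z_{L^2}\le C_A$ and $\norm{z'}_{L^2}\le C_AK$. First, $J_1\le C_ARt_0\le C_A\gamma$, and $J_2\le A\gamma$ whenever \eqref{window} holds. On the range of $I-\Pi_{n,R'}$, the operator $D_n$ has an inverse of norm at most $1/R'$. An integration by parts thus gives $J_3\le C_AK/R'\le C_A\gamma$.

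The function $f_4$ is a sum of three terms $e^{\im l\lambda_nt}f(t)$ with $l\in\{4,2,-2\}$ and $f\in\{K\mathcal Cz,Kaz\}$. By Lemma \ref{norms} b),
\[
\norm{D_nf}_{L^2}\le N_n|f|_{1,N_n}\le C_AK(1+R)N_n.
\]
Integrating the factor $e^{\im l\lambda_nr}$ by parts gains $\lambda_n^{-1}=N_n^{-2}$. Hence $J_4\to0$ as $n\to\infty$.

The terms on the right of \eqref{rotating} other than $\im D_nw_n$ have operator norm at most $|k_n|(\norm a_{L^\infty}+\norm b_{L^\infty})$. By Duhamel's formula and Gronwall's lemma,
\[
\norm{w_n(t_0)-Z_{n,R}(A)}_{L^2}\le C_A(J_1+\dots+J_4)\le C_A\gamma
\]
for infinitely many $n$. If $\gamma$ was chosen with $C_A\gamma\le1$, the assertion follows from \eqref{Jensen}.
\end{proof}

\section{Almost sure instability}

We fix $s$ in the range stated in Theorem \ref{main} a) or b), and we choose the integer $m\ge\max\{d+1,s\}$. In case b) we take $m$ so large that
\begin{equation}\label{exponent}
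\Big(1-\frac d{2m}\Big)\big(2\nu(4)-s\big)+\frac d2-s<0,
\end{equation}
which is possible because $s>\nu(4)+\frac d4$. Write $u:=u(\cdot\,;u_0)$. For $R>\norm{u_0}_{C^{2m}}$ let
\[
\rho=\rho_R:=R\wedge\inf\{t<\tau(u_0):\norm{u(t)}_{C^{2m}}\ge R\}.
\]
Then $0<\rho_R<\tau(u_0)$ and $\rho_R\uparrow\tau(u_0)$ almost surely. Constants may depend on $R$, and $\inf\emptyset=\infty$.

Let $e_n$ and $N_n$ be as in Proposition \ref{resonance}, and let $h_n$ solve the linearized equation
\begin{equation}\label{linear}
\df h_n=\big(\im\Delta h_n+F'(u)h_n\big)\df t+\sum_jG_j'(u)h_n\df\beta_j,\qquad h_n(0)=e_n,
\end{equation}
on $[0,\rho]$. Lemmas \ref{Gronwall} a) and \ref{norms} b) give
\begin{equation}\label{hbound}
\sup_n\E\sup_{t\le\rho}|h_n(t)|_{m,N_n}^2<\infty.
\end{equation}
In case a) we also use the lifted equation
\begin{equation}\label{lifted}
\df W=\big(\im\Delta_nW+F(W)\big)\df t+\sum_jG_j(W)\df\beta_j
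\end{equation}
in $Y$. The group $U_n$ is isometric and the nonlinearities are locally Lipschitz, so \eqref{lifted} has maximal solutions. The process $u$ solves \eqref{lifted} for every $n$. If $W$ solves \eqref{lifted} with a smooth initial value, then $T_nW=u(\cdot\,;T_nW(0))$ as long as $W$ exists.

\begin{Prop}\label{linearization}
Let $s>0$, $\delta>0$, $\eps_n:=\delta N_n^{-s}$, $v_n:=u_0+\eps_ne_n$ and $w_n:=u(\cdot\,;v_n)-u$. Then $\Prob(\tau(v_n)>\rho)\to1$ and
\[
\sup_{t\le\rho}\norm{\eps_n^{-1}w_n(t)-h_n(t)}_{L^2}\to0\qquad\text{in probability.}
\]
\end{Prop}

\begin{proof}
Put $q_n:=w_n-\eps_nh_n$. For $\gamma\in(0,1]$ let
\[
\sigma_n:=\rho\wedge\inf\{t<\tau(v_n):\norm{w_n(t)}_{L^\infty}\ge\gamma\}.
\]
Then $\sigma_n<\tau(v_n)$. In the first two steps we show $\Prob(\sigma_n<\rho)\to0$.

\emph{Step 1: case a).} Let $W_n$ solve \eqref{lifted} with initial value $u_0+\eps_n\psi$. Stop at $\rho$ or when $\norm{W_n-u}_Y$ reaches $1$. Up to this time, Lemma \ref{Gronwall} a) gives $\E\sup_t\norm{W_n-u}_Y^2\le C\eps_n^2$. The claim follows from $w_n=T_n(W_n-u)$.

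\emph{Step 2: case b).} For a large constant $J$, let $\sigma_n'$ be the minimum of $\sigma_n$ and the first time at which $|h_n|_{m,N_n}\ge J$. In this step, suprema are taken over $[0,\sigma_n']$ and constants may depend on $J$ and $\delta$. By Lemma \ref{norms} c),
\[
\sup_t\norm{\eps_nh_n}_{L^\infty}\le CN_n^{\nu(\infty)-s}\to0,\qquad\sup_t\norm{h_n}_{L^4}^2\le CN_n^{2\nu(4)}.
\]
Inserting $F(u+\eps_nh_n)$, we find the pointwise bound
\[
|F(u+w_n)-F(u)-\eps_nF'(u)h_n|\le C|q_n|+C\eps_n^2|h_n|^2.
\]
The same bound holds for $(G_j)_j$ in $\ell^2$. Since $q_n(0)=0$, Lemma \ref{Gronwall} a) yields
\[
\big(\E\sup_t\norm{q_n}_{L^2}^2\big)^{1/2}\le C\eps_n^2N_n^{2\nu(4)}.
\]
The same lemma and \eqref{Moser} give $\E\sup_t\norm{u(t;v_n)}_{H^m}^2\le C(1+\eps_n^2N_n^{2m})$. With Lemma \ref{norms} a) and $m\ge s$, we infer
\[
\big(\E\sup_t\norm{q_n}_{H^m}^2\big)^{1/2}\le C\eps_nN_n^m.
\]
The Gagliardo--Nirenberg inequality $\norm f_{L^\infty}\le C\norm f_{L^2}^{1-d/2m}\norm f_{H^m}^{d/2m}$, H\"older's inequality and \eqref{exponent} now imply
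\[
\big(\E\sup_t\norm{q_n}_{L^\infty}^2\big)^{1/2}\le C\big(\eps_nN_n^{2\nu(4)}\big)^{1-d/2m}\eps_nN_n^{d/2}\to0.
\]
So $\sup_t\norm{w_n}_{L^\infty}\to0$ in probability. By \eqref{hbound}, $\limsup_n\Prob(\sigma_n<\rho)\le C_0J^{-2}$ with $C_0$ independent of $J$. Let $J\to\infty$.

\emph{Step 3.} For large $n$ we have $|w_n|\le\gamma$ on $[0,\sigma_n]$, and hence
\[
|F(u+w_n)-F(u)|\le C|w_n|,\qquad|F(u+w_n)-F(u)-\eps_nF'(u)h_n|\le C|q_n|+C\gamma|w_n|.
\]
Again the same holds for $(G_j)_j$, and $C$ is independent of $\gamma$. Lemma \ref{Gronwall} a) gives first $\E\sup_{t\le\sigma_n}\norm{w_n}_{L^2}^2\le C\eps_n^2$ and then $\E\sup_{t\le\sigma_n}\norm{q_n}_{L^2}^2\le C\gamma^2\eps_n^2$. Since $\gamma$ is arbitrary, the assertion follows.
\end{proof}

\begin{Prop}\label{amplification}
For all $t_1,c,\eta>0$ there is an admissible sequence $(k_n)$ with
\[
\limsup_{n\to\infty}\Q_n\Big(\inf_{t_1\le t\le\rho}\norm{h_n(t)}_{L^2}\ge c\Big)\ge1-4\eta.
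\]
\end{Prop}

\begin{proof}
Let $\Lambda$ be the constant of Lemma \ref{Gronwall} b) for $\eta$, for $T=R$, and for a bound $L$ on the coefficients of \eqref{linear} in $L^2$. It does not depend on the drifts chosen below. Apply Proposition \ref{resonance} with $\Gamma=\Lambda c+2$ to obtain $A$. For small $\gamma>0$ and $t_0<\min\{t_1,1\}$, let $k_n$ and $y_n$ be as in that proposition, and set
\[
\sigma:=t_0\wedge\rho\wedge\inf\{t:\norm{u(t)-u_0}_{L^\infty}\ge\gamma\}.
\]
Under $\Q_n$, equation \eqref{linear} has the additional drift $k_nG_1'(u)h_n$. Thus, apart from the term $\im\Delta(h_n-y_n)$, the difference $h_n-y_n$ has the drift
\[
\big(F'(u)+k_nG_1'(u)\big)(h_n-y_n)+F'(u)y_n+k_n\big(G_1'(u)-B\big)y_n.
\]
Its diffusion coefficients are $G_j'(u)(h_n-y_n)+G_j'(u)y_n$. We have $\norm{y_n}_{L^2}\le C_A$, $\int|k_n|\df t\le2A$ and $\norm{G_1'(u)-B}_{\mathcal L(L^2)}\le C\gamma$ on $[0,\sigma]$. Lemma \ref{Gronwall} a), applied under $\Q_n$, yields
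\[
\E_{\Q_n}\sup_{t\le\sigma}\norm{h_n(t)-y_n(t)}_{L^2}^2\le C_A(\gamma^2+t_0).
\]
We choose first $\gamma$ and then $t_0$ so small that the right-hand side is at most $\eta$ and $\Prob(\sigma<t_0)\le\eta$. By Lemma \ref{Girsanov}, $\Q_n(\sigma<t_0)\le2\eta$ for large $n$. For infinitely many $n$ we have $\norm{y_n(t_0)}_{L^2}\ge\Gamma-1$, and hence
\[
\Q_n\big(\rho\ge t_0,\ \norm{h_n(t_0)}_{L^2}\ge\Lambda c\big)\ge1-3\eta.
\]
After time $t_0$ the additional drift vanishes. Lemma \ref{Gronwall} b) under $\Q_n$ completes the proof.
\end{proof}

For $t_1>0$ and $v\in C^\infty(M)$ we define the random variable
\[
\mathfrak d(v):=\inf_{t_1\le t\le\rho}\norm{u(t;v)-u(t)}_{H^s}\quad\text{on }\{\tau(v)>\rho\},\qquad\mathfrak d(v):=0\quad\text{otherwise.}
\]

\begin{Prop}\label{finite}
Let $t_1,\eta>0$. There is $c>0$ such that, for every $\delta>0$, there is a finite set $D\subset C^\infty(M)$ with
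\[
\max_{v\in D}\norm{v-u_0}_{H^s}\le\delta,\qquad\Prob\Big(\max_{v\in D}\mathfrak d(v)\ge c\Big)\ge1-5\eta.
\]
If $s>0$, then every $c>0$ has this property.
\end{Prop}

\begin{proof}
By Lemma \ref{Girsanov} and the continuity of $\Prob$, it suffices to find smooth $v_n$ with $\norm{v_n-u_0}_{H^s}\le\delta$ and an admissible sequence such that
\begin{equation}\label{goal}
\limsup_{n\to\infty}\Q_n\big(\mathfrak d(v_n)\ge c\big)\ge1-4\eta.
\end{equation}

\emph{Step 1: $s>0$.} By Lemma \ref{norms} a) and interpolation, $\norm{e_n}_{H^s}\le CN_n^s$. So the $v_n$ from Proposition \ref{linearization}, with $\delta':=\delta/C$ in place of $\delta$, are close enough to $u_0$. Projecting onto the frequencies above $N_n/2$ and using Lemma \ref{norms} a), we get
\[
\norm{w_n}_{H^s}\ge2^{-s}\delta'\Big(\norm{h_n}_{L^2}-2N_n^{-1}|h_n|_{1,N_n}-\norm{\eps_n^{-1}w_n-h_n}_{L^2}\Big).
\]
By \eqref{hbound} and Proposition \ref{linearization}, with $\Prob$-probability tending to one we have $\tau(v_n)>\rho$ and the last two terms add up to at most $1$ on $[0,\rho]$. By Lemma \ref{Girsanov}, the same is true under $\Q_n$ for any admissible sequence. Proposition \ref{amplification}, with $2^sc/\delta'+1$ in place of $c$, gives \eqref{goal}.

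\emph{Step 2: $s=0$.} Here we are in case a). Consider solutions $W$ of \eqref{lifted} as long as $t\le\rho$ and $\norm{W-u}_Y\le1$. Lemma \ref{Gronwall} b) applies to $W-u$ in $Y$ and to $T_n(W-u)$ in $L^2(\T^d)$, with a common constant $\Lambda$ that depends only on $\eta$ and $R$. Take $Z$ from Lemma \ref{instability} b) with $\sup_r\norm{Z(r)-u_0}_Y\le\frac1{4\Lambda}$, and set
\[
c_*:=\norm{Z(0)-u_0}_{L^2(\T^{d+1})}>0,\qquad c:=\frac{c_*}{2\Lambda}.
\]
Given $\delta$, choose $A$ with $\norm{Z(-A)-u_0}_{L^\infty}\le\delta/2$. Let $k_n$, $z_n$ and $\mathcal R_n$ be given by Lemma \ref{averaging} for $\mathcal G=G_1$, the curve $Z(\cdot-A)$ and some $t_0<\min\{t_1,1\}$. Let $W^0$ be smooth and so close to $Z(-A)$ in $Y$ that $\norm{W^0-u_0}_{L^\infty}\le\delta$. Let $W_n$ solve \eqref{lifted} with initial value $W^0$, and put $v_n:=T_nW^0$.

Under $\Q_n$, equation \eqref{lifted} has the additional drift $k_nG_1(W_n)$. We stop at $t_0$ or when $\norm{W_n-z_n}_Y$ reaches $1$. Up to this time, Lemma \ref{Gronwall} a) gives
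\[
\E_{\Q_n}\sup_t\norm{W_n-z_n}_Y^2\le C_A\Big(\norm{W^0-Z(-A)}_Y^2+\sup_t\norm{\mathcal R_n(t)}_Y^2+t_0\Big).
\]
Let $\gamma\in(0,1)$. By Lemmas \ref{averaging} and \ref{Girsanov}, we can choose $W^0$ and $t_0$ such that, for large $n$, the following event has $\Q_n$-probability at least $1-\eta$: $\rho>t_0$, the solution $W_n$ exists on $[0,t_0]$, and
\[
\norm{W_n-z_n}_Y\le\gamma,\qquad\norm{u-u_0}_Y\le\gamma\qquad\text{on }[0,t_0].
\]
Recall that $z_n(t)-u_0=S(p_n(t))(Z(Kt-A)-u_0)$. If $\gamma$ is small and $n$ is large, then on this event we have, by \eqref{trace},
\[
\sup_{t\le t_0}\norm{W_n-u}_Y\le\frac1{2\Lambda},\qquad\norm{T_n(W_n(t_0)-u(t_0))}_{L^2}\ge\frac{c_*}2.
\]
Now apply Lemma \ref{Gronwall} b) twice under $\Q_n$, up to the minimum of $\rho$ and the first time at which $\norm{W_n-u}_Y\ge1$. Outside a further event of probability $2\eta$, the $Y$-norm of $W_n-u$ stays at most $\frac12$. So this stopping time equals $\rho$, and $\tau(v_n)>\rho$. Moreover, $\norm{u(t;v_n)-u(t)}_{L^2}\ge c$ on $[t_0,\rho]$. This proves \eqref{goal}.
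\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a) and b)]
For $i,l\in\N$, apply Proposition \ref{finite} with
\[
R=\norm{u_0}_{C^{2m}}+l,\qquad t_1=\frac1l,\qquad5\eta=2^{-l},\qquad\delta=\frac1{i+l}.
\]
Take $c=i$ if $s>0$. If $s=0$, take the constant $c=c_l$ of the proposition, which does not depend on $i$. We obtain finite sets $D_{l,i}$ and events $E_{l,i}=\{\max_{D_{l,i}}\mathfrak d\ge c\}$ of probability at least $1-2^{-l}$. List the elements of all $D_{l,i}$, with repetitions, in the order of increasing $i+l$. This gives a sequence $v_n\to u_0$ in $H^s$.

By Fatou's lemma, $\Prob(\limsup_iE_{l,i})\ge1-2^{-l}$. By the Borel--Cantelli lemma, almost surely $\limsup_iE_{l,i}$ occurs for all large $l$. Every $t\in(0,\tau(u_0))$ lies in $[1/l,\rho_R]$ for large $l$, and \eqref{unstable} follows.
\end{proof}

\section{Rigidity and consequences}

An unstable initial value $u_0$ excludes a local flow. Indeed, suppose that $\Phi$ is a local flow and let $(v_n)$ be as in \eqref{unstable}. Almost surely, there is $t\in(0,\tau(u_0))$ with $(t,u_0)\in\mathcal O$. Then $(t,v_n)\in\mathcal O$ for large $n$ and $\Phi(t,v_n)\to\Phi(t,u_0)$ in $H^s$. Only countably many initial values are involved, so this contradicts \eqref{unstable}.

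\begin{proof}[Proof of Theorem \ref{main} c)]
\emph{Step 1.} Assume that there is a local flow on some $H^s$, $s\ge0$. By part a), for every smooth $u_0$ and every $j$ we have $\partial_{\bar z}G_j(\cdot,u_0)\equiv0$, and $\Real\partial_zG_j(\cdot,u_0)$ is constant. Taking constant $u_0$, we see that $G_j$ is holomorphic in $z$. The values of $u_0$ at two distinct points can be prescribed freely, so $\Real\partial_zG_j$ equals a constant $c_j$ on $\T^d\times\C$. An entire function with constant real part is constant. Hence $\partial_zG_j(x,z)=c_j+\im V_j(x)$, which is \eqref{affine}.

\emph{Step 2.} For the converse we use the rescaling from \cite{BRZ}. Set $a_j:=c_j+\im V_j$ and $\Theta:=\sum_ja_j\beta_j$. Let $\Psi$ be the global solution of the affine equation
\[
\df\Psi=\im\Delta\Psi\df t+\sum_j(a_j\Psi+\varphi_j)\df\beta_j,\qquad\Psi(0)=0.
\]
Almost surely, $\Theta$ and $\Psi$ are continuous with values in every Sobolev space. For smooth $v$, It\^o's formula shows that $y:=e^{-\Theta}(u(\cdot\,;v)-\Psi)$ solves
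\begin{equation}\label{rescaled}
\partial_ty=\im\Delta y+2\im\nabla\Theta\cdot\nabla y+\Big(\im\Delta\Theta+\im\nabla\Theta\cdot\nabla\Theta-\frac12\sum_ja_j^2\Big)y+e^{-\Theta}F(\Psi+e^\Theta y)
\end{equation}
on $[0,\tau(v))$, with $y(0)=v$. The vector field $2\im\nabla\Theta=-2\sum_j\beta_j\nabla V_j$ is real, and its commutator with $(1-\Delta)^{s/2}$ has order $s$. By the usual energy estimates, the linear part of \eqref{rescaled} therefore generates a strongly continuous evolution family on each $H^s$. For $s>\frac d2$, the last term of \eqref{rescaled} is continuous in $t$ and Lipschitz on bounded subsets of $H^s$, locally uniformly in $t$.

For fixed $\omega$, the contraction principle now gives a unique maximal solution $y(\cdot\,;v)$ for all $v\in H^s$. The set $\mathcal O(\omega)$ of pairs $(t,v)$ with $t$ below its lifetime is open, and $y$ is continuous on it. By uniqueness, $\Phi(t,v):=\Psi(t)+e^{\Theta(t)}y(t;v)$ is a local flow.
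\end{proof}

\begin{proof}[Proof of Corollary \ref{CorCons}]
Here $\partial_{\bar z}G_j(x,z)=-\im V_j(x)g'(|z|^2)z^2$. Choose $z$ with $g'(|z|^2)z^2\ne0$. We may assume that $\{V_j>0\}$ is not empty, the case $\{V_j<0\}\neq\emptyset$ being the same. Let $\chi_n$ be smooth with $0\le\chi_n\le1$ and $\chi_n\to\one_{\{V_j>0\}}$ pointwise. By dominated convergence,
\[
\int_M\partial_{\bar z}G_j(x,z\chi_n)\df x\to-\im g'(|z|^2)z^2\int_{\{V_j>0\}}V_j\df x\neq0.
\]
For large $n$, Theorem \ref{main} a) or b) applies to $u_0=z\chi_n$.
\end{proof}

Our last result concerns approximation schemes which depend continuously on the initial value and converge for each fixed smooth initial value. Its density hypothesis holds, for instance, if $G_1=-\im|z|^2z$ and $s$ is in the range of Theorem \ref{main}. In this case every smooth $u_0$ with $\int u_0^2\df x\ne0$ is unstable.

\begin{Cor}\label{CorBaire}
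Let $s>0$ and assume that the unstable initial values are dense in $H^s$. For $k\in\N$, let $\Phi^k:H^s\to C([0,1];H^s)$ be random continuous maps. Suppose that for each smooth $v$ and each $t\in(0,1]$ we have $\Phi^k_t(v)\to u(t;v)$ in $L^2$, in probability on $\{t<\tau(v)\}$. Then, almost surely, there is a dense $G_\delta$-set of $v\in H^s$ such that
\[
\sup_{k\in\N}\sup_{t\le T}\norm{\Phi_t^k(v)}_{H^s}=\infty\qquad\text{for all }T\in(0,1].
\]
\end{Cor}

\begin{proof}
For smooth $v$, we can pass to an almost surely convergent subsequence. Lower semicontinuity then gives $\norm{u(t;v)}_{H^s}\le\sup_k\norm{\Phi^k_t(v)}_{H^s}$ almost surely on $\{t<\tau(v)\}$. Fix a countable dense set of unstable initial values, together with their sequences $(v_n)$. Outside one null set, \eqref{unstable} and the last inequality hold for all these data and all rational $t\in(0,1]$. Consequently, for each $l\in\N$, the closed set
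\[
\Big\{v\in H^s:\ \sup_k\sup_{t\le1/l}\norm{\Phi_t^k(v)}_{H^s}\le l\Big\}
\]
contains no ball. Baire's theorem yields the assertion.
\end{proof}

\begin{Remark}
We comment on the scope of the results. For $0\le s\le\frac d2$ we have only shown that \eqref{affine} is necessary. Sufficiency at low regularity depends on $F$, already in the absence of noise. On a general manifold, the condition in Theorem \ref{main} b) is sufficient for instability, and we do not claim that this condition or the threshold $s_d$ is optimal. Finally, the resonance needs a high-frequency wave which keeps interacting with the background for a fixed time. The argument therefore says nothing about decaying solutions on $\R^d$.
\end{Remark}

\end{document}
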